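\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\title{\bf Keeping a Second Bidder:\\ Nearly Tight Bounds for Second-Price Ad Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Second-Price Ad Auctions problem of Azar, Birnbaum, Karlin and Nguyen,
keywords are sold one at a time to bidders with budgets, and each price must be
set by a second bidder who can still afford it. For the $0$-$1$ case,
\emph{Second-Price Matching} (2PM), they placed the optimal online competitive
ratio between $2$ and $5.083$.

We improve both bounds, leaving a gap of less than $5\%$. We give a randomized
online algorithm with competitive ratio $1+\sqrt2\approx 2.414$, and we show that
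no algorithm does better than $1/(1-\omega)\approx 2.310$, where
$\omega=e^{-\omega}$. A simpler algorithm runs in polynomial time, has ratio
$2.542$, and has the optimal ratio $2$ when every keyword has two bidders. We also
strengthen their hardness theorem for general bids. With $m$ keywords and budgets
at least $r$ times the bids, the trivial approximation factor $m/r$ is
asymptotically optimal for all $r=o(m)$, and not just for constant $r$. This holds
even with three bidders.
\end{abstract}

\section{Introduction}

A search engine that sells advertisement slots by second-price auction needs its
bidders for two purposes: to buy keywords, and to set the prices that others pay.
A bidder whose budget is spent can do neither. Azar, Birnbaum, Karlin and
Nguyen~\cite{ABKN08,ABKN09} captured this tension in the \emph{Second-Price Ad
Auctions} problem (2PAA), and showed that it behaves very differently from the
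first-price problem.

The tension is already present when bids are $0$ or $1$ and budgets are $1$. This
case, \emph{Second-Price Matching} (2PM), is bipartite matching with one extra
rule: a keyword earns a profit only if it has \emph{two} unmatched neighbors when
it arrives. One of them is matched, and the other stays available. For online 2PM,
Azar et al.\ showed that deterministic algorithms achieve nothing non-trivial and
that the best randomized competitive ratio lies between $2$ and
$2\sqrt e/(\sqrt e-1)\approx5.083$. They left the closing of this gap as an open
problem.

\subsection{Our Results}

We start with offline 2PAA (Section~\ref{sec:hard}). Suppose that there are $m$
keywords and that no bid exceeds $1/r$ of the bidder's budget. The main theorem
of~\cite{ABKN08} says that, for \emph{constant} $r$, the trivial approximation
factor $m/r$ cannot be improved to $m/r'$ for any constant $r'>r$. We prove
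hardness of the factor $(m-m^\eps)/r-1$ for every $r\le m/3$, using only three
bidders.

Our main results are for online 2PM (Section~\ref{sec:online}). We prove that the
optimal competitive ratio $\alpha^*$ satisfies
\[
  2.3102\approx\frac1{1-\omega}\;\le\;\alpha^*\;\le\;1+\sqrt2\approx2.4142 ,
\]
where $\omega\approx0.56714$ is the solution of $\omega=e^{-\omega}$. The upper
bound holds even against the maximum ordinary matching. Its algorithm computes
with the distribution of its own state, and we do not claim that it runs in
polynomial time. We therefore also give a polynomial-time algorithm with ratio
$\sqrt e/(\sqrt e-1)\approx2.5415$, exactly half the previous bound. We do not
determine $\alpha^*$ exactly, except when all keywords have degree two, in which
case it is $2$.

\subsection{Related Work}

The closest work is that of Azar et al.~\cite{ABKN08,ABKN09}. Fernandes and
Schouery~\cite{FS14} extended 2PM to larger budgets, and analyzed the online
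algorithm of Azar et al.\ in markets with good competition. Pinchasi, Singer, Vogl
and Wei~\cite{PSVW25} studied offline versions with degree constraints or with
complete allocation. We know of no earlier improvement to either $2$ or $5.083$
for general online instances.

We borrow several ideas. Our hardness proof reuses the budget-threshold gadget and
the reduction from PARTITION in~\cite{ABKN08}. Our online lower bound combines the
triangular instance of Karp, Vazirani and Vazirani~\cite{KVV90} with the
star-shaped instance that~\cite{ABKN08} uses against deterministic algorithms. Our
polynomial-time algorithm changes one case of their RankingSimulate algorithm and
relies on their analysis of Ranking. Our main algorithm uses
water-filling~\cite{KP00} and primal-dual accounting~\cite{BJN07}. Like the
algorithms of Buchbinder, Naor and Wajc~\cite{BNW23}, it fixes probabilities
deterministically and realizes them by controlling correlations between offline
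vertices. They need to keep two vertices from being \emph{matched} together too
often. We must also make sure that any two are \emph{unmatched} together often
enough.

\section{Model and Notation}

An instance of 2PAA has $m$ ordered keywords and a set of bidders. Bidder $v$ has
a budget $B_v$ and a bid $b_{u,v}\ge0$ for each keyword $u$. Its \emph{current
bid} for $u$ is the smaller of $b_{u,v}$ and its remaining budget. To sell $u$,
the algorithm selects a winner and a different \emph{second-price bidder} whose
current bid is no higher than the winner's. The winner pays the current bid of the
second-price bidder. The goal is to maximize the sum of the payments. Let
$R_{min}=\min_{u,v}B_v/b_{u,v}$.

We view an instance of 2PM as a bipartite graph between keywords and bidders. As
in~\cite{ABKN08}, keywords of degree less than two are deleted, since they cannot
earn anything. Let $OPT_{2P}$ be the optimal profit and let $OPT_{1P}\ge OPT_{2P}$
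be the size of a maximum matching. Online, the edges of a keyword are revealed
when it arrives, and the adversary is oblivious. An algorithm is
\emph{$\alpha$-competitive} if, for some constant $b$, its expected profit is
always at least $OPT_{2P}/\alpha-b$. Our algorithms have $b=0$. We write
$x_+=\max(x,0)$.

\section{Hardness of Approximation of 2PAA}\label{sec:hard}

If $R_{min}\ge r$ for an integer $r\le m$, then selling the $r$ keywords with the
largest second-highest bids is an $m/r$-approximation~\cite[Theorem 2]{ABKN08}.
(That proof does not need $r$ to be constant.) The next theorem matches this
factor up to lower-order terms whenever $r=o(m)$.

\begin{theorem}\label{thm:hard}
Let $0<\eps<1$, and let $r=r(m)$ be a polynomial-time computable integer with
$1\le r\le m/3$. It is NP-hard to approximate 2PAA to a factor of
$(m-m^\eps)/r-1$, even on instances with three bidders and $R_{min}\ge r$.
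\end{theorem}
\begin{proof}
See Appendix~\ref{app:hard}.
\end{proof}

\section{Online Second-Price Matching}\label{sec:online}

We prove the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:simple}
gives the polynomial-time algorithm, and Section~\ref{sec:main} gives the
$(1+\sqrt2)$-competitive one.

\subsection{A Lower Bound}\label{sec:lower}

Any bidder may turn out to be the only possible second-price bidder for a long run
of keywords. A good algorithm must therefore leave \emph{every} bidder unmatched
with substantial probability, and this is costly on the triangular instance.

\begin{theorem}\label{thm:lower}
Every randomized online algorithm for 2PM has competitive ratio at least
$1/(1-\omega)>2.3102$.
\end{theorem}
\begin{proof}
Suppose that the expected profit is always at least $\rho\,OPT_{2P}-b$. Take $n$
\emph{core} bidders and $n^2$ \emph{spare} bidders. For an ordering
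$\pi=(v_1,\dots,v_n)$ of the core bidders, let $I_\pi$ consist of keywords
$u_1,\dots,u_{n-1}$, where $u_i$ is adjacent to $v_i,\dots,v_n$. Matching each
$u_i$ to $v_i$ earns $n-1$.

Fix $\pi$ and a core bidder $w$, and let $q$ be the probability that $w$ is
unmatched at the end of $I_\pi$. Extend $I_\pi$ by $n^2$ keywords, each adjacent
to $w$ and to its own spare bidder. The optimum is now at least $n^2$, while the
algorithm earns at most $n+qn^2$ in expectation. Hence $q\ge\rho-(n+b)/n^2$. So on
every $I_\pi$, every core bidder is matched with probability at most
$\kappa_n=1-\rho+(n+b)/n^2$.

Now choose $\pi$ uniformly at random. Given what the algorithm has seen when it
handles $u_i$, each $v_j$ with $j\ge i$ is uniform among the $n-i+1$ neighbors of
$u_i$. So for $j<n$, bidder $v_j$ is matched with probability at most
$\sum_{i\le j}1/(n-i+1)\le-\ln(1-j/n)$. Therefore
\[
  \rho(n-1)-b\le 1+\sum_{j<n}\min\{\kappa_n,\,-\ln(1-j/n)\} .
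\]
Dividing by $n$ and letting $n\to\infty$ gives
\[
  \rho\le\int_0^1\min\{1-\rho,\,-\ln(1-t)\}\,dt=1-e^{-(1-\rho)} .
\]
Thus $1-\rho\ge e^{-(1-\rho)}$, which means that $1-\rho\ge\omega$.
\end{proof}

\subsection{A Polynomial-Time Algorithm}\label{sec:simple}

The Ranking algorithm~\cite{KVV90} fixes a uniformly random order of the bidders
and matches each keyword to its first unmatched neighbor. We use the following
result about it.

\begin{theorem}[Azar et al.\ {\cite[Theorem 10]{ABKN08}}]\label{thm:copy}
If every keyword of a bipartite graph $G$ is presented twice, then the expected
number of bidders matched by Ranking is at least $2\,OPT_{1P}(1-e^{-1/2}-o(1))$,
where $OPT_{1P}$ refers to $G$ and $o(1)\to0$ as $OPT_{1P}\to\infty$.
\end{theorem}

The $o(1)$ term can be dropped, by applying the theorem to many disjoint copies of
$G$. When a keyword has only one unused neighbor, RankingSimulate tosses a fresh
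coin, and the match may then lack a second-price bidder. We instead reuse the coin
of another neighbor.

\begin{center}
\fbox{\begin{tabular}{l}
{\bf RankingComplement Algorithm:}\\ \hline
{\em Initialization:}\\
Order the bidders uniformly at random. All bidders are \emph{unused}.\\ \hline
{\em Online Matching:}\\
When keyword $u$ arrives:\\
\hspace{.2in} If $u$ has at least two unused neighbors:\\
\hspace{.4in} Match $u$ to one of the first two, chosen by a fair coin. Both become used.\\
\hspace{.2in} Else, if $u$ has exactly one unused neighbor $v$:\\
\hspace{.4in} Let $w$ be the first neighbor of $u$ other than $v$.\\
\hspace{.4in} If $w$ is unmatched, match $u$ to $v$. In either case, $v$ becomes used.
\end{tabular}}
\end{center}

\begin{theorem}\label{thm:simple}
RankingComplement is $\sqrt e/(\sqrt e-1)$-competitive. If all keywords have
degree two, it is $2$-competitive, which is optimal for such instances.
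\end{theorem}
\begin{proof}
Every match has a second-price bidder, so it earns $1$. Fix the order of the
bidders. The used bidders are then exactly those that Ranking matches when each
keyword is presented twice in a row. A bidder can be matched only in the step in
which it becomes used. We claim that this happens with probability exactly $1/2$.
In the first case of the algorithm this is clear. In the second, $v$ is matched if
and only if the previously used bidder $w$ is not, so the claim follows by
induction. The expected profit is thus half the expected number of used bidders,
which is at least $(1-e^{-1/2})OPT_{1P}$ by Theorem~\ref{thm:copy}.

If all keywords have degree two, then every non-isolated bidder becomes used, and
the expected profit is at least $OPT_{1P}/2$. The lower bound of $2$
in~\cite[Theorem 7]{ABKN08} uses only keywords of degree two.
\end{proof}

\subsection{A $(1+\sqrt2)$-Competitive Algorithm}\label{sec:main}

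Let $c=\sqrt2-1$, so that $c^2=1-2c$. For $a>0$ and $0\le\lambda<1$, define
\[
  \phi(a)=\frac{a^2-c^2}{2a},\qquad
  p(a,\lambda)=\frac{\bigl(3\lambda a-(1-a)\bigr)_+^2}{24},\qquad
  \Delta(a,\lambda)=\phi(a)-\phi\bigl(a(1-\lambda)\bigr)+p(a,\lambda) .
\]
The function $\phi$ is increasing and concave, with $\phi(c)=0$, $\phi(1)=c$ and
$\phi(a)\le a-c$. For fixed $a$, the function $\Delta(a,\cdot)$ is continuous and
strictly increasing from $0$ to $\infty$.

The algorithm tries to credit each bidder with an expected profit of $c$. The
\emph{deficit} $e_v$ is the amount that bidder $v$ still lacks. If the neighbors
of a keyword have a small total deficit, the keyword pays it all off, and these
bidders \emph{retire}. From then on they serve only as second-price bidders.
Otherwise the keyword \emph{marks} one random neighbor, chosen without looking at
earlier marks, and the largest deficits drop to a common level. The number $a_v$
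is the probability that $v$ is unmarked.

\begin{center}
\fbox{\begin{tabular}{l}
{\bf MarkOrRetire Algorithm:}\\ \hline
{\em Initialization:}\\
Every bidder $v$ is active and unmarked, with $a_v=1$ and $e_v=c$.\\ \hline
{\em Online Matching:}\\
When keyword $u$ arrives, let $N$ be the set of its active neighbors, marked or not.\\
\hspace{.2in} If $\sum_{v\in N}e_v\le7/8$ (a \emph{retirement step}):\\
\hspace{.4in} Sell $u$ so that each $v\in N$ wins with probability $e_v$ (see Lemma~\ref{lem:retire}).\\
\hspace{.4in} Retire all bidders in $N$. Their values $a_v$ and $e_v$ never change again.\\
\hspace{.2in} Else (a \emph{marking step}):\\
\hspace{.4in} Find $\beta>0$ and $(\lambda_v)_{v\in N}$ with $\sum_v\lambda_v=1$ and
  $\Delta(a_v,\lambda_v)=(e_v-\beta)_+$.\\
\hspace{.4in} Draw one bidder $v$ from the distribution $\lambda$, independently of the past.\\
\hspace{.4in} If $v$ and some other bidder in $N$ are both unmarked, match $u$ to $v$.\\
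\hspace{.4in} Mark $v$, whether or not it was matched.\\
\hspace{.4in} For all $z\in N$, set $a_z\leftarrow a_z(1-\lambda_z)$ and
  $e_z\leftarrow\min(e_z,\beta)$.
\end{tabular}}
\end{center}

The type of each step, the set of active bidders, and the numbers $a_v$, $e_v$,
$\lambda_v$ and $\beta$ depend only on the input so far. Only the marks and the
matches are random. An unmarked bidder is unmatched unless it won in its own
retirement step. Let $P_v$ be the sum of the \emph{penalties} $p(a_v,\lambda_v)$
that $v$ has incurred so far. The updates maintain
\begin{equation}\label{eq:inv}
  0<e_v=\phi(a_v)-P_v ,\qquad\mbox{and hence}\qquad c<a_v\le1 .
\end{equation}

To see where $\phi$ comes from, think of a keyword with very many neighbors, all
with the same value $a$. It earns about $a$. It keeps $\phi(a)$ for itself and
uses the rest to reduce deficits, which suggests $a\phi'(a)=a-\phi(a)$. We need
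$\phi(1)=c$, and the proof of Theorem~\ref{thm:lower} suggests $\phi(c)=0$. These
conditions give $c=\sqrt2-1$. The penalty pays for the negative correlation
between bidders that share a keyword.

The analysis rests on four lemmas, which are proved in Appendix~\ref{app:lemmas}.
The first concerns a single bidder. Let $A(a)=1/5$ if $a\le7/8$, and let
$A(a)=1/8$ otherwise.

\begin{lemma}\label{lem:one}
If $c\le a\le1$ and $\Delta(a,\lambda)\le\phi(a)$, then
\begin{enumerate}
\item[(a)] $\lambda<1/2$,
\item[(b)] $\Delta(a,\lambda)\le\frac78\lambda$, and
\item[(c)] $\lambda a-\Delta(a,\lambda)\ge\lambda\,\phi(a(1-\lambda))+A(a)\lambda^2$.
\end{enumerate}
\end{lemma}

This shows that marking steps are well defined. For each $\beta\in[0,c]$, the
equations $\Delta(a_v,\lambda_v)=(e_v-\beta)_+$ have a unique solution, which is
continuous in $\beta$. By~\eqref{eq:inv}, Lemma~\ref{lem:one} applies to it. At
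$\beta=c$ we have $\sum_v\lambda_v=0$, and at $\beta=0$ part~(b) gives
$\sum_v\lambda_v\ge\frac87\sum_ve_v>1$. So some $\beta>0$ has $\sum_v\lambda_v=1$.

The second lemma bounds the correlations between marks in both directions. Its
part~(b) is the key invariant.

\begin{lemma}\label{lem:marks}
At all times, the following hold for active and retired bidders alike.
\begin{enumerate}
\item[(a)] For any set $T$ of bidders,
  $\Pr(\mbox{all of $T$ are marked})\le\prod_{v\in T}(1-a_v)$.
\item[(b)] For any bidders $v\ne w$,
  $\Pr(\mbox{$v$ and $w$ are both unmarked})\ge e_v+e_w$.
\end{enumerate}
\end{lemma}

The last two lemmas show that each kind of step earns enough.

\begin{lemma}\label{lem:retire}
In a retirement step, $u$ can be sold so that each $v\in N$ wins with probability
exactly $e_v$, no other bidder wins, and every sale has a second-price bidder.
\end{lemma}

\begin{lemma}\label{lem:mark}
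The expected profit of a marking step is at least
$\beta+\sum_{v\in N}(e_v-\beta)_+$.
\end{lemma}

\begin{theorem}\label{thm:main}
The expected profit of MarkOrRetire is at least $(\sqrt2-1)\,OPT_{1P}$. In
particular, the algorithm is $(1+\sqrt2)$-competitive for 2PM.
\end{theorem}
\begin{proof}
Define the \emph{credit} of bidder $v$ to be $c-e_v$ while $v$ is active, and $c$
once it is retired. Credits start at $0$ and never decrease. Let $\gamma_v$ be the
final credit of $v$. Let $\beta_u$ be the value of $\beta$ if keyword $u$ causes a
marking step, and $0$ otherwise.

By Lemmas~\ref{lem:retire} and~\ref{lem:mark}, the expected profit from $u$ is at
least $\beta_u$ plus the total increase in credit during its step. So the expected
total profit is at least $\sum_u\beta_u+\sum_v\gamma_v$. After the step for $u$,
every neighbor of $u$ either is retired or has deficit at most $\beta_u$. Hence
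$\beta_u+\gamma_v\ge c$ for every edge $(u,v)$. All of these numbers are
nonnegative, so summing over the edges of a maximum matching gives
$\sum_u\beta_u+\sum_v\gamma_v\ge c\cdot OPT_{1P}$.
\end{proof}

\section{Conclusion}

We have narrowed the range for the competitive ratio of online 2PM from
$[2,\,5.083]$ to $[2.310,\,2.415]$, and we have extended the tight hardness of
2PAA to all $r=o(m)$.

The exact competitive ratio remains open. We conjecture that it is $1/(1-\omega)$.
MarkOrRetire wastes a keyword whenever it draws a bidder that is already marked.
Drawing again would recover this loss, but it makes the draws dependent, and we
have not been able to prove a strong enough version of Lemma~\ref{lem:marks} in
that setting. It would also be interesting to reach the ratio $1+\sqrt2$ in
polynomial time, and to improve the factor $2$ for offline 2PM.

\appendix

\section{Proofs of the Lemmas for Theorem~\ref{thm:main}}\label{app:lemmas}

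For the numerical checks below, note that $c\approx0.414214$ and
$c^2\approx0.171573$.

\subsection{Proof of Lemma~\ref{lem:one}}

Let $a'=a(1-\lambda)$. The hypothesis says that $p(a,\lambda)\le\phi(a')$.

(a) If $\lambda\ge1/2$, then $p(a,\lambda)\ge(5a-2)^2/96$ and
$\phi(a')\le\phi(a/2)\le a/2-c$. But $(5a-2)^2/96-a/2+c$ is decreasing on $[c,1]$,
and at $a=1$ it equals $c-13/32>0$. This contradicts the hypothesis.

Since $\lambda<1/2$, we have $3\lambda a-(1-a)\le\lambda(5a-2)$. Combining this
with a direct calculation, we get
\begin{equation}\label{eq:one}
  p(a,\lambda)\le\frac{\lambda^2(5a-2)^2}{24},\qquad
  \phi(a)-\phi(a')=\lambda\Bigl(\frac a2+\frac{c^2}{2a'}\Bigr)
  =\lambda a-\lambda\phi(a')-\frac{\lambda^2a}2 .
\end{equation}

(b) By~\eqref{eq:one} and $a'\ge a/2$,
\[
  \Delta(a,\lambda)\le\lambda\Bigl(\frac a2+\frac{c^2}a+\frac{(5a-2)^2}{48}\Bigr) .
\]
The factor in parentheses is convex in $a$. It is less than $0.63$ at $a=c$ and
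less than $0.86$ at $a=1$, so it is less than $7/8$ throughout.

(c) By~\eqref{eq:one}, it suffices to show that $a/2-(5a-2)^2/24\ge A(a)$. The
left side is concave. It exceeds $0.2$ at $a=c$ and at $a=7/8$, and it equals
$1/8$ at $a=1$. \qed

\subsection{Proof of Lemma~\ref{lem:marks}}

(a) This is the usual negative dependence of balls in bins~\cite{DR98}, and the
proof is short. Fix $v\in T$. To condition on $v$ being unmarked, take each draw
that chose $v$ and redraw it conditioned on not choosing $v$. This can only add
marks to $T\setminus\{v\}$. Hence conditioning on $v$ being unmarked cannot lower
the probability that all of $T\setminus\{v\}$ are marked, and conditioning on $v$
being marked cannot raise it. The claim follows by induction on $|T|$.

(b) Write $a=a_v$, $b=a_w$, $x=1-a$ and $y=1-b$. Let $J$ be the probability that
both bidders are unmarked, and let $C=ab-J$. We first show by induction that
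\begin{equation}\label{eq:cov}
  0\le C\le\frac{xy}4+P_v+P_w .
\end{equation}
Initially all terms are $0$, and retirement steps change none of them. Consider a
marking step that draws $v$ with probability $\lambda$ and $w$ with probability
$\mu$ (either may be $0$). Let $s=\lambda a$ and $t=\mu b$. The step multiplies
$J$ by $1-\lambda-\mu$, so $C$ becomes $(1-\lambda-\mu)C+st$, which lies in
$[0,\,C+st]$. Also, $xy$ increases by $st+sy+tx$. Thus $C-xy/4$ increases by at
most
\[
  \frac{3st-sy-tx}{4}=\frac{(3s-x)(3t-y)-xy}{12} .
\]
If $3s\le x$ or $3t\le y$, then the left side is at most $0$. Otherwise the right
side is at most $\bigl((3s-x)^2+(3t-y)^2\bigr)/24=p(a,\lambda)+p(b,\mu)$. This
proves~\eqref{eq:cov}.

By~\eqref{eq:inv} and~\eqref{eq:cov}, it remains to show that for all
$a,b\in(0,1]$,
\[
  F(a,b):=ab-\frac{(1-a)(1-b)}4-\phi(a)-\phi(b)\ge0 .
\]
We have
\[
  F(a,b)=\frac{3ab-1}4+(a+b)\Bigl(\frac{c^2}{2ab}-\frac14\Bigr) .
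\]
For a fixed product $ab$, this is affine in $a+b$, and $a+b$ lies between
$2\sqrt{ab}$ and $1+ab$. So it suffices to check the cases $b=1$ and $a=b$. In the
first, $F(a,1)=a-c-\phi(a)\ge0$. In the second,
\[
  4aF(a,a)=3a^3-2a^2-a+4c^2
  =\Bigl(a-\frac58\Bigr)^2\Bigl(3a+\frac74\Bigr)+\frac a{64}
   +\Bigl(4c^2-\frac{175}{256}\Bigr) ,
\]
which is positive because $4c^2>0.686>175/256$. \qed

\subsection{Two Estimates}

For $k\ge3$ and $0\le S\le7/8$, let $y_k(S)=1-\phi^{-1}(S/k)$, where
$\phi^{-1}(t)=t+\sqrt{t^2+c^2}$. Suppose that $T$ is a set of $k$ bidders whose
deficits sum to at least $S$. Since $\phi$ is increasing and concave and
$e_v\le\phi(a_v)$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
  \frac1k\sum_{v\in T}(1-a_v)\le y_k(S) .
\end{equation}

\begin{lemma}\label{lem:num}
Let $k\ge3$, $0\le S\le7/8$ and $y=y_k(S)$.
\begin{enumerate}
\item[(a)] If $S=7/8$, then $ky^{k-1}\le1/8$.
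\item[(b)] Either $S+ky^{k-1}\le1$, or $k=3$ and $S+y+y^2\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $k\ge6$. Since $\phi(a)\le a-c$, we have $ky^{k-1}\le g(S)$,
where $g(S)=k(1-c-S/k)^{k-1}$. Now $g(0)\le6(1-c)^5<0.414$, and
\[
  g(7/8)\le g(0)\exp\Bigl(-\frac{7(k-1)}{8k(1-c)}\Bigr)<0.414\,e^{-1.24}<\frac18 .
\]
This gives~(a). The function $S+g(S)$ is convex and is at most $1$ at both ends of
$[0,7/8]$, which gives~(b).

For $k=3,4,5$, the value $y_k(7/8)$ is less than $0.202$, $0.313$ and $0.376$,
respectively. So $ky^{k-1}$ is less than $0.1225$, $0.1227$ and $0.1$,
respectively, which gives~(a). For~(b), let $a=1-y$, which ranges over $[c,a^*]$
with $a^*=1-y_k(7/8)$. Then $S+ky^{k-1}=h(a)$, where
$h(a)=k\phi(a)+k(1-a)^{k-1}$, and $h(a^*)\le1$ by~(a). The function $h$ is convex
wherever
\begin{equation}\label{eq:convex}
  (k-1)(k-2)(1-a)^{k-3}a^3\ge c^2 .
\end{equation}

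If $k\in\{4,5\}$, then $a^*<0.7$. The left side of~\eqref{eq:convex} is
log-concave and exceeds $0.24$ at $a=c$ and at $a=0.7$. So $h$ is convex on
$[c,a^*]$. Since $h(c)=k(1-c)^{k-1}<0.81$, we get $h\le1$ on this interval.

If $k=3$, then~\eqref{eq:convex} holds for $a\ge1/2$, and $h(1/2)=3/2-3c^2<0.99$.
So $h\le1$ on $[1/2,a^*]$. For $a\in[c,1/2]$, consider instead
$S+y+y^2=3\phi(a)+(1-a)+(1-a)^2$. Its derivative is at least
$3(1/2+2c^2)-1-2(1-c)>0$, and its value at $a=1/2$ is again $3/2-3c^2<1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:retire}}

We assume inductively that the earlier retirement steps were carried out as the
lemma states. If $N=\emptyset$, there is nothing to do.

Suppose that $N=\{v\}$. The keyword has another neighbor $w$, which is retired.
Bidder $w$ won in its retirement step with probability $e_w$. So by
Lemma~\ref{lem:marks}(b), the event that $v$ and $w$ are both unmarked and
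unmatched has probability $q\ge(e_v+e_w)-e_w=e_v$. When this event occurs, we
match $u$ to $v$ with probability $e_v/q$.

Now suppose that $|N|\ge2$, and let $X\subseteq N$ be the random set of unmarked
bidders in $N$. All bidders in $X$ are unmatched, so when $|X|\ge2$ we may sell
$u$ to any of them. Form a network in which each set $Y\subseteq N$ with $|Y|\ge2$
has supply $\Pr(X=Y)$ and can send flow to its members, and in which each $v\in N$
has demand $e_v$. Given a flow $f$ that meets the demands exactly, we sell $u$ to
$v$ with probability $f(Y,v)/\Pr(X=Y)$ when $X=Y$. By the max-flow min-cut
theorem, such a flow exists if every nonempty $T\subseteq N$ satisfies
\[
  \Pr\bigl(|X|\ge2\mbox{ and }X\cap T\ne\emptyset\bigr)\ge S,
  \qquad\mbox{where } S=\sum_{v\in T}e_v .
\]
For $|T|\le2$, this follows from Lemma~\ref{lem:marks}(b) applied to a pair in $N$
that contains $T$.

Let $k=|T|\ge3$. Since $S\le7/8$, we may set $y=y_k(S)$. It suffices to show that
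$Q:=\Pr(|X\cap T|\le1)$ is at most $1-S$. Write $x_v=1-a_v$, and let $\bar x$ be
the mean of these numbers over $T$. By~\eqref{eq:jensen}, $\bar x\le y$. A union
bound, Lemma~\ref{lem:marks}(a) and Maclaurin's inequality give
\[
  Q\le\sum_{v\in T}\ \prod_{z\in T\setminus\{v\}}x_z\le k\bar x^{k-1}\le ky^{k-1} .
\]
For $k=3$ we have a second bound. Number the bidders of $T$ so that $x_1$ is
smallest. If at most one of them is unmarked, then either bidder $1$ is marked or
both of the others are. Hence
\[
  Q\le x_1+x_2x_3\le x_1+\Bigl(\frac{3\bar x-x_1}2\Bigr)^2
   \le\bar x+\bar x^2\le y+y^2 .
\]
The third inequality holds because its left side is increasing in
$x_1\in[0,\bar x]$, as $\bar x\le1-c<2/3$. Lemma~\ref{lem:num}(b) now gives
$Q\le1-S$. \qed

\subsection{Proof of Lemma~\ref{lem:mark}}

Let $k=|N|$. Each deficit is at most $c$ and $2c<7/8$, so $k\ge3$. Write
$x_v=1-a_v$ and $\Pi_v=\prod_{z\in N\setminus\{v\}}x_z$. If $v$ is drawn, the
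keyword earns $1$ unless $v$ is marked or all other bidders in $N$ are marked. By
Lemma~\ref{lem:marks}(a), the expected profit is therefore at least
$\sum_v\lambda_v(a_v-\Pi_v)$.

If $\lambda_v>0$, then the new deficit of $v$ is $\beta$, so
$\phi(a_v(1-\lambda_v))\ge\beta$ by~\eqref{eq:inv}. Summing Lemma~\ref{lem:one}(c)
over $N$ gives
\[
  \sum_v\lambda_va_v\ge\sum_v(e_v-\beta)_++\beta+\sum_vA(a_v)\lambda_v^2 .
\]
By the Cauchy--Schwarz inequality, the last sum is at least $1/W$, where
$W=\sum_v1/A(a_v)$. So it remains to prove that
\begin{equation}\label{eq:goal}
  \sum_v\lambda_v\Pi_v\le\frac1W .
\end{equation}

Suppose first that at least three bidders in $N$ have $a_v>7/8$. Then every
$\Pi_v$ has two factors smaller than $1/8$, so
$\Pi_v\le(1-c)^{k-3}/64\le1/(8k)$. Since $W\le8k$, we get~\eqref{eq:goal}.

Otherwise $W\le5k+6$. Let $\Pi_i$ and $\Pi_j$ be the two largest of the $\Pi_v$.
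The $\lambda_v$ sum to $1$ and are less than $1/2$ by Lemma~\ref{lem:one}(a), so
$\sum_v\lambda_v\Pi_v\le(\Pi_i+\Pi_j)/2$. The AM--GM inequality,
\eqref{eq:jensen} with $S=7/8$, and Lemma~\ref{lem:num}(a) give
\[
  \Pi_i+\Pi_j=(x_i+x_j)\prod_{z\in N\setminus\{i,j\}}x_z
  \le\Bigl(\frac{k\,y_k(7/8)}{k-1}\Bigr)^{k-1}
  \le\frac1{8k}\Bigl(\frac k{k-1}\Bigr)^{k-1} .
\]
Thus~\eqref{eq:goal} follows from
\[
  \Bigl(\frac k{k-1}\Bigr)^{k-1}\le\frac{16k}{5k+6} .
\]
For $k=3,4,5,6$, the left side is at most $2.25$, $2.38$, $2.45$, $2.49$, and the
right side is at least $2.28$, $2.46$, $2.58$, $2.66$. For $k\ge7$, the left side
is less than $e$ and the right side is at least $112/41>e$. \qed

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

We reduce from PARTITION: given positive integers $w_1,\dots,w_n$ with sum $2T$,
decide whether some subset sums to $T$. Choose $m$ polynomial in $n$ with
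$m\ge3n$ and $m^\eps\ge n+1$, and let $r=r(m)$. By scaling the weights, we may
assume that $T$ is an integer and $T\ge r$. Let
\[
  D=4T,\qquad M=m^2D,\qquad L=m-n-r\ge r .
\]
There are three bidders $f$, $d$ and $h$, with budgets $rM+D$, $rD$ and $(m+r)M$,
respectively. The $m$ keywords arrive in the following order, and all bids not
listed are $0$.
\begin{itemize}
\item There are $n$ \emph{item} keywords. All three bidders bid $w_i$ on the
  $i$-th one.
\item There are $r-1$ \emph{drain} keywords, on which $d$ and $h$ bid $D$.
\item There is one \emph{test} keyword, on which $d$ bids $D$ and $f$ bids $D-T$.
\item There are $L$ \emph{final} keywords, on which $f$ bids $M+1$ and $h$ bids $M$.
\end{itemize}
Since $D\ge r$, we have $R_{min}\ge r$. No bid on an item or drain keyword is ever
reduced, and neither is any bid of $h$.

Suppose that a partition exists. Sell items of total weight $T$ to each of $f$ and
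$d$, and sell all drain keywords to $d$ at price $D$. This leaves $d$ with $D-T$,
so $f$ can win the test keyword at price $D-T$. Now $f$ has exactly $rM$ left.
Sell it $r-1$ final keywords at price $M$, which reduces its bid to $M$. All
remaining final keywords can then be sold to $h$ at price $M$. The revenue is at
least $LM$.

Suppose that no partition exists. We claim that $f$ spends at most $D-1$ before
the final keywords. If it pays nothing for the test keyword, it spends at most
$2T<D$. Otherwise, the current bid of $d$ on the test keyword was at most $D-T$.
This requires that $d$ paid for all $r-1$ drain keywords and spent some amount
$S\ge T$ on items, and the price is then $D-S$. Since there is no partition,
$S>T$. So $f$ spends at most $(2T-S)+(D-S)<D$, which proves the claim.

Thus $f$ reaches the final keywords with a budget between $rM+1$ and $rM+D$. Until
$r$ of them have been sold at a positive price, $f$ outbids $h$, so each such sale
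charges $M$ to $f$. After that, $f$ has at most $D$ left, and every price is at
most $D$. The prices of the non-final keywords are also at most $D$. The revenue
is therefore at most $rM+mD$.

Finally, $(m-m^\eps)/r-1\le(L-1)/r$. So if a partition exists, an algorithm with
this approximation factor earns at least $rLM/(L-1)>rM+M/m=rM+mD$. Such an
algorithm would decide PARTITION. \qed

\end{document}
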